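\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CM}{\mathcal M}
\newcommand{\CR}{\mathcal R}
\newcommand{\CL}{\mathcal L}
\newcommand{\WM}{\widetilde{\mathcal M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\eps}{\varepsilon}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Lie}{\operatorname{Lie}}
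\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\UU}{\mathbb U}
\newcommand{\Ran}{\mathbb R_{\mathrm{an}}}
\newcommand{\INT}{\textup{(int)}}

\title[Small sets, Pfaffian and analytic functions]{Small sets in dense pairs with Pfaffian or restricted analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a dense pair $\la\CM,P\ra$ of real closed fields, Eleftheriou proved that the structure induced on $P$ eliminates imaginaries and that every small set embeds definably into a power of $P$. We prove both statements for dense pairs of models of the Pfaffian closure of the real field, and we determine for which reducts of $\R_{\exp,\sin}$ they hold; $\R_{\exp}$ is one of them. We then show that both fail for \emph{every} o-minimal expansion of $\Ran$. In particular, a question of Eleftheriou, G\"unayd{\i}n and Hieronymi has a negative answer. The proofs use a criterion valid for all dense pairs, which over the reals concerns first integrals of differential equations. We also remove the independence hypothesis on the parameters from Eleftheriou's theorems.
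\end{abstract}
\maketitle

\section{Introduction}

A structure $\mathcal N$ \emph{eliminates imaginaries} if each $\es$-definable equivalence relation on $N^n$ is the kernel of a $\es$-definable map $N^n\to N^l$. We study this property for the structure that an o-minimal structure induces on a dense subset.

Let $\CM=\la M,<,+,0,1,\dots\ra$ be an o-minimal expansion of an ordered group with $1>0$, with language $\CL$ and theory $T$. The operator $\dcl$, the rank $\rk$ and the word `independent' refer to $T$. Let $P\sub M$ and $\WM=\la\CM,P\ra$. If $P$ is a proper dense elementary substructure of $\CM$, then $\WM$ is a \emph{dense pair} \cite{vdd}.

\begin{defn}
For $D\sub M$, let $P_{ind(D)}$ be the structure on $P$ with a predicate for $Y\cap P^n$ for each $\CL_D$-definable $Y\sub M^n$. A set $X$ definable in $\WM$ is \emph{$P$-bound over $D$} if $X\sub h(P^m)$ for an $\CL_D$-definable map $h$, and \emph{small} if this holds for some $D$. We say that $X$ \emph{embeds} if $\WM$ defines, with arbitrary parameters, an injection of $X$ into some $P^l$.
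\end{defn}

Eleftheriou, G\"unayd{\i}n and Hieronymi asked whether small sets embed (\cite[Question 7.12]{egh}, in the numbering used in \cite{el}). Their setting includes all dense pairs, and one of its axioms is the following.
\begin{itemize}
\item[(OP)] If $A\sm P$ is independent over $P$, then each set that is $A$-definable in $\WM$ has $\CL_A$-definable topological closure.
\end{itemize}
Eleftheriou \cite{el} proved that $P_{ind(D)}$ eliminates imaginaries if $D$ is independent over $P$ and (OP) and two further conditions hold, and he deduced a positive answer. He verified the conditions for dense pairs of real closed fields, dense independent sets and divisible Mann groups. More Mann groups are treated in \cite{el2}. Baro and Martin-Pizarro \cite{bm} gave another proof, for pairs of topological fields controlled by a strongly minimal theory. The appendix to \cite{el}, written with Hieronymi, gives a dense pair of linear structures in which elimination fails.

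We first remove the hypothesis on $D$.

\begin{thmA}
Assume \textup{(OP)}, and that $P_{ind(D)}$ eliminates imaginaries whenever $D$ is independent over $P$. Then, for every $D\sub M$, the structure $P_{ind(D)}$ eliminates imaginaries, and every $D$-definable set that is $P$-bound over $D$ has a $D$-definable injection into some $P^l$.
\end{thmA}

Thus the extra parameters from $P$ in \cite[Corollary 1.4]{el} are not needed. Example 5.1 of \cite{el}, which is meant to show that independence is necessary, is incorrect; see Remark \ref{rmk-example}.

Our main concern is to decide for which $\CM$ these conclusions hold in dense pairs. Call a set \emph{closed} if it is $\dcl$-closed. For an element $x$ of a monster model of $T$, consider the following property.
\begin{itemize}
\item[(int)$_x$] If $B,C$ are closed and $x\notin\dcl(BC)$, then
$$\dcl(Bx)\cap\dcl(Cx)=\dcl((B\cap C)x).$$
\end{itemize}
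We say that $T$, or a model of it, has (int) if (int)$_x$ holds for all $x$. This is a form of the intersection property, or existence of weak canonical bases, studied by Adler \cite{adler} and Pillay \cite{pillay}. Call $x$ \emph{infinitesimal} if $0<x<a$ for all positive $a\in\dcl(\es)$.

\begin{thmB}
Let $\WM$ be a dense pair.
\begin{enumerate}
\item Every small set of $\WM$ embeds if and only if $\INT_x$ holds for all infinitesimal $x$.
\item $T$ has $\INT$ if and only if $P_{ind(D)}$ eliminates imaginaries for all $D$ in all dense pairs of models of $T$.
\item If $\CM$ expands a real closed field and does not have $\INT$, then some small set of $\WM$ does not embed, and $P_{ind(D)}$ eliminates imaginaries for no $D\not\sub P$.
\end{enumerate}
\end{thmB}

So, for expansions of fields, both conclusions of Theorem A hold under (int), and both fail without it. The next two theorems, which decide (int), are the main results of this paper. Let $\R_{\exp,\sin}$ be the real field with $\exp$ and $\sin|_{[0,1]}$. Reducts are meant in the sense of definability with parameters.

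\begin{thmC}
\textup{(a)} The Pfaffian closure of the real field has $\INT$.

\textup{(b)} Let $\CR$ be a reduct of $\R_{\exp,\sin}$ that expands the real field. Then $\CR$ has $\INT$ if and only if it defines each of the functions $\exp$ and $x^r$ $(r\in\R)$ whose restriction to $[1,2]$ it defines. In particular, $\R_{\exp}$ and $\R_{\exp,\sin}$ have $\INT$.
\end{thmC}

In (b), a failure of (int) can always be repaired by enlarging the structure. With all restricted analytic functions present, this is impossible.

\begin{thmD}
No o-minimal expansion of $\Ran$ has $\INT$. Hence, in every dense pair of models of the theory of such an expansion, some small set does not embed, and $P_{ind(D)}$ eliminates imaginaries for no $D\not\sub P$.
\end{thmD}

This covers $\Ran$, $\R_{\mathrm{an},\exp}$ and the Pfaffian closure of $\Ran$.

The argument for real closed fields in \cite{el} uses the coefficients of a polynomial that vanishes on a given set, and these are not available here. We show instead that, over the reals, (int) says that a differential equation with locally definable solutions has piecewise definable first integrals (Proposition \ref{ode}). The use of differentials in Theorem C goes back to Ax \cite{ax} and Rosenlicht \cite{ros}. The idea that a first integral of a restricted kind forces invariant forms over the base field is that of Prelle and Singer \cite{prs} and Casale \cite{casale}. Restricted exponentiation was used as an obstruction to coding, in valued fields, by Haskell, Hrushovski and Macpherson \cite{hhm}. Theorem D combines Khovanskii's Rolle argument \cite{kh} with the classical Stokes phenomenon for $\eps y'=iy+g(x)$.

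\medskip
\noindent\emph{Structure of the paper.} Section \ref{sec-prelim} collects facts on pairs and derivations. Theorems A and B are proved in Section \ref{sec-AB}. Section \ref{sec-ode} translates (int) into a statement on differential equations, Section \ref{sec-C} proves Theorem C, and Section \ref{sec-D} proves Theorem D.

\section{Preliminaries}\label{sec-prelim}

We use cell decomposition, definable choice and elimination of imaginaries for $T$ freely \cite{book}. Closed sets are elementary substructures. We write $\UU$ for a monster model of $T$. It is enough to check (int)$_x$ for $B,C$ of finite rank.

\subsection{Pairs}
Applying (OP) to singletons gives
\begin{equation}\label{eq-dcl}
\dcl_{\CL(P)}(AD)=\dcl(AD)\quad\text{for $A\sub P$ and $D$ independent over $P$,}
\end{equation}
where $\dcl_{\CL(P)}$ is definable closure in $\WM$. In a dense pair, exchange also gives $\dcl(AD)\cap P=\dcl(A)$ for such $A$ and $D$.

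\begin{fact}\label{pairs}
Dense pairs satisfy \textup{(OP)} \cite[Section 2]{egh}. Let $\WM$ be a sufficiently saturated dense pair.
\begin{enumerate}
\item \cite{vdd} If $b,d$ are finite tuples from $\UU$ with $d$ independent over $b$, then $\tp(b,d)$ has a realization $(b',d')$ in $M$ with $b'\sub P$ and $d'$ independent over $P$. All such realizations have the same type in $\WM$.
\item \cite[Theorem A and Fact 4.2]{el} Let $D$ be of small cardinality and independent over $P$. If $\dcl(BD)\cap\dcl(CD)=\dcl((B\cap C)D)$ for all closed $B,C\sub P$, then $P_{ind(D)}$ eliminates imaginaries.
\end{enumerate}
\end{fact}

\subsection{Derivations}\label{sec-der}
Suppose that $T$ is the theory of an o-minimal expansion of the real field with constants for all reals. We identify definable subsets of $\R^n$ with $\es$-definable subsets of $\UU^n$. A first-order property of an independent tuple $p$ holds on a $\es$-definable open cell containing $p$.

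On $K=\dcl(p)$ we have commuting derivations $\partial_l=\partial/\partial p_l$, which send $f(p)$ to $(\partial_lf)(p)$ for $\es$-definable $f$. Their $K$-linear combinations are the \emph{$T$-derivations} of $K$; see \cite{fk}. These obey the chain rule for $\es$-definable $C^1$ maps, can be prescribed arbitrarily on any basis of $K$, and have closed kernels. A \emph{$T$-form} over $K$ is a linear form on the space of $T$-derivations. Thus $T$-derivations and $T$-forms are definable vector fields and $1$-forms near $p$, and the usual calculus applies to them.

A derivation $X$ acts on K\"ahler differentials by $\Lie_X(g\,df)=Xg\,df+g\,d(Xf)$. A $T$-derivation acts on $T$-forms by the same formula.

\begin{fact}\label{diffalg}
All fields are of characteristic $0$.
\begin{enumerate}
\item If $K\sub L$ are differential fields, then $K$ is linearly disjoint from the constants of $L$ over the constants of $K$.
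\item If $u\in L$, and $u'$ lies in $K$ but has no primitive in $K$, then $u$ is transcendental over $K$ and $K(u)$ has the same constants as $K$.
\item Let a set of derivations of $L$ act on an $L$-vector space, subject to the Leibniz rule. Suppose that there is a \emph{horizontal} basis, that is, one killed by all of them. Then each stable subspace is spanned by vectors with constant coordinates in this basis.
\end{enumerate}
\end{fact}

The first two statements are standard. For (3), the subspace is spanned by its vectors of minimal support with one coordinate equal to $1$, and their derivatives have smaller support.

\section{Proofs of Theorems A and B}\label{sec-AB}

We recall an argument from the proof of \cite[Theorem B]{el}. Suppose that $P_{ind(D)}$ eliminates imaginaries and that $h$ is $\CL_D$-definable. Then $h|_{P^m}$ has the same kernel as a map $\hat h:P^m\to P^l$ that is $\es$-definable in $P_{ind(D)}$. So $h(b)\mapsto\hat h(b)$ is a $D$-definable injection of $h(P^m)$ into $P^l$.

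\begin{proof}[Proof of Theorem A]
Let $D_0$ be a maximal subset of $D$ independent over $P$. Write each $\alpha\in D$ as $h(b)$, where $h$ is $\CL_{D_0}$-definable and $b\sub P$. Take $\hat h$ in $P_{ind(D_0)}$ and put $q_\alpha=\hat h(b)$. The tuple $q_\alpha$ is $\es$-definable in $P_{ind(D)}$, as the value of $\hat h$ on $h^{-1}(\alpha)\cap P^m$. By \eqref{eq-dcl}, $\alpha\in\dcl(D_0q_\alpha)$. Hence $P_{ind(D)}$ has the same $\es$-definable sets as $P_{ind(D_0)}$ with all $q_\alpha$ named. Naming constants preserves elimination of imaginaries. The argument above now gives the injections.
\end{proof}

\begin{remark}\label{rmk-example}
In \cite[Example 5.1]{el}, a pair $b\in P^2$ is the only solution in $P^2$ of an equation over $cD$, where $c\sub P$. So $b$ is definable over $c$ in $P_{ind(D)}$. The opposite is inferred there by identifying the definable closure of $c$ in $P_{ind(D)}$ with $\dcl(cD)\cap P$, which is not valid for that $D$. For dense pairs of real closed fields, Theorem A is close to the observation in \cite{bm} that a $\dcl_{\CL(P)}$-closed set $A$ is independent from $P$ over $A\cap P$.
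\end{remark}

For the rest of this section, $\WM$ is a dense pair. The difficulty in Theorem B is that an embedding may use unknown parameters. We deal with them by using coheirs. Note that if $\tp(e/B)$ is finitely satisfiable in $A\sub B$, then $e$ is independent from $B$ over $A$.

\begin{lemma}\label{coheir}
Let $B,C$ be closed and $A=B\cap C$. If $\tp(e/BC)$ is finitely satisfiable in $A$, then $\dcl(Be)\cap\dcl(Ce)=\dcl(Ae)$.
\end{lemma}
\begin{proof}
Let $\gamma=g(e,b)=h(e,c)$, with $b\sub B$, $c\sub C$ and $g,h$ $\es$-definable. If $e_0\sub A$ and $g(e_0,b)=h(e_0,c)$, then this common value is in $A$. So $\tp(e\gamma/BC)$ is finitely satisfiable in $A$, and $\rk(\gamma/Ae)=\rk(\gamma/BCe)=0$.
\end{proof}

\begin{prop}\label{key}
Let $I$ be an $\CL_\es$-definable interval with an $\CL_\es$-definable family of injections $\sigma_t:I\to(0,t)$, $t>0$. Let $d\in M\sm P$, and suppose that every $d$-definable set that is $P$-bound over $d$ embeds. Then $\INT_x$ holds for all $x\in I(\UU)$.
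\end{prop}
\begin{proof}
Let $B=\dcl(b)$, $C=\dcl(c)$, $A=B\cap C$, $x\notin\dcl(bc)$ and $\alpha\in\dcl(Bx)\cap\dcl(Cx)$. After padding $b$ and $c$ with zeros and ones, we have $\alpha=f(x,b)=f(x,c)$ for a single $\CL_\es$-definable $f$. The set
$$X=\big\{\big(s,t,f(\sigma_t^{-1}(d-s),y)\big): s,t,y\sub P,\ t>0,\ d-s\in\sigma_t(I)\big\}$$
has a definable injection $\tau$ into some $P^l$. Say $\tau$ is defined over $(n,d,d')$, where $n\sub P$ and $(d,d')$ is independent over $P$. We may now assume that $\WM$ is sufficiently saturated.

Let $t^*>0$ be smaller than all positive elements of $\dcl(ndd')$. Every element of $(d,d+t^*)$ realizes $\tp(d/nd')$, and $d'$ is independent over $ndt^*$. In $\UU$, choose a realization $(n_1,d_1',s,t)$ of $\tp(n,d',d,t^*)$ whose type over $bcx$ is finitely satisfiable in the model $\dcl(\es)$. In particular, it is independent from $bcx$. Put $d_1=s+\sigma_t(x)$. Then $\tp(n_1,d_1,d_1')=\tp(n,d,d')$, and $(d_1,d_1')$ is independent over $n_1stbc$. By Fact \ref{pairs}(1), after moving all these elements by an $\CL$-elementary map, we may assume that $stbc\sub P$ and $(n_1,d_1,d_1')=(n,d,d')$.

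Now $(s,t,\alpha)\in X$. Let $q=\tau(s,t,\alpha)$. By \eqref{eq-dcl},
$$q\sub\dcl(nstbdd')\cap P=\dcl(nstb).$$
Likewise $q\sub\dcl(nstc)$, so $q\sub\dcl(Anst)$ by Lemma \ref{coheir}. Since $\tau$ is injective, \eqref{eq-dcl} gives $\alpha\in\dcl(qndd')\sub\dcl(Axnd'st)$. Finally, $nd'st$ is independent from $bcx$, and so $\alpha\in\dcl(Ax)$.
\end{proof}

\begin{lemma}\label{linear}
If $T$ is the theory of a reduct of an ordered vector space with constants, then $\INT_x$ holds for all infinitesimal $x$.
\end{lemma}
\begin{proof}
We may take $\UU$ to be such a reduct. Let $x\notin\dcl(BC)$ and $\alpha=f(x,b)\in\dcl(Cx)$, where $b\sub B$ and $f$ is $\es$-definable. As $f$ is piecewise affine, the maps $h\mapsto f(u+h,y)-f(u,y)$, for $f(-,y)$ continuous at $u$, have only finitely many germs at $0^+$, all linear. Hence the germ for $(u,y)=(x,b)$ is that of a $\es$-definable function $\lambda$. For some $\delta>0$, and so for some $\delta\in\dcl(\es)$, every $u\in(0,\delta)$ satisfies $\lambda(u+h)=\lambda(u)+\lambda(h)$ for all small $h>0$. Thus $f(-,b)-\lambda$ is constant just to the right of $x$, and so $\alpha-\lambda(x)\in B$.

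In the same way, $\alpha-\mu(x)\in C$ for a $\es$-definable $\mu$. Then $\lambda(x)-\mu(x)$ lies in $\dcl(x)\cap\dcl(BC)=\dcl(\es)$. Hence $\alpha-\lambda(x)\in B\cap C$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $D$ is independent over $P$ and (int)$_d$ holds for each $d\in D$. Adding the elements of a finite subset of $D$ one at a time, we obtain the hypothesis of Fact \ref{pairs}(2) in a saturated extension of $\WM$. So $P_{ind(D)}$ eliminates imaginaries.

(2) The forward implication follows from this and Theorem A. Conversely, let $\alpha=f(x,b)=f(x,c)$ with $x\notin\dcl(bc)$. By Fact \ref{pairs}(1), we may assume that $bc\sub P$ and $x\notin P$. For $h=f(x,-)$, put $q=\hat h(b)=\hat h(c)$. By \eqref{eq-dcl}, $q\sub\dcl(b)\cap\dcl(c)$ and $\alpha\in\dcl(qx)$.

(3) Apply Proposition \ref{key} with $I=M$ and any $d\notin P$.

(1) Assume (int)$_x$ for infinitesimal $x$, and let $X$ be small. In a saturated extension of $\WM$, the set $X$ is $P$-bound over a finite $D$ independent over $P$. Since $P$ is dense, we can make the elements of $D$ infinitesimal by subtracting elements of $P$. By the first paragraph, $X$ embeds in the extension, and hence in $\WM$.

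Conversely, suppose that all small sets embed. By \cite{lp,pst}, either Lemma \ref{linear} applies, or $\UU$ defines a real closed field on an open interval $I$, ordered by $<$. In the second case we may take the field to be $\es$-definable, with $0\in I$. Then $I$ contains all infinitesimals and is uniformly definably in bijection with its open subintervals. So Proposition \ref{key} applies.
\end{proof}

For expansions of fields, Theorem B shows that naming constants does not affect (int): use a dense pair in which the constants lie in $P$.

\section{Differential equations}\label{sec-ode}

\textbf{From now on, $T$ is the theory of an o-minimal expansion $\CR$ of the real field with all reals named, and `definable' refers to $\CR$.}

Consider an equation $y'=F(x,y)$, where $F$ is definable and $C^1$ on an open set $U\sub\R\times\R^n$. We call it \emph{locally solvable} if $U$ is covered by the graphs of a definable family of solutions on open intervals. By definable choice, the value $\varphi(z;p)$ at $z$ of the solution through $p=(x,a)$ is then definable for $|z-x|<\delta(p)$, with $\delta$ definable and positive.

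Let $p=(x,a)\in U(\UU)$ be independent. Put $K=\dcl(p)$ and $\xi=\partial_x+F(p)\cdot\partial_a$. Let $x_0>x$ be infinitely close to $x$ over $K$, and put $p_0=(x_0,\varphi(x_0;p))$ and $K_0=\dcl(p_0)$. Extend $\xi$ to $\dcl(Kx_0)$ by $\xi x_0=0$. Then $\xi p_0=0$, because $\varphi(z;-)$ is constant along solutions. Since $\delta$ is continuous at $p$, we also have $a=\varphi(x;p_0)$. Therefore
\begin{equation}\label{eq-flow}
\dcl(Kx_0)=\dcl(K_0x),\quad\text{and the kernel of $\xi$ on this field is $K_0$.}
\end{equation}

\begin{prop}\label{ode}
The following are equivalent.
\begin{enumerate}
\item $\CR$ has $\INT$.
\item For every locally solvable equation and every independent $p\in U(\UU)$, the kernel of $\xi$ on $\dcl(p)$ has rank $n$.
\item For every locally solvable equation there is a definable, relatively closed, nowhere dense $Z\sub U$ such that the maximal solutions in $U\sm Z$ form a definable family.
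\end{enumerate}
\end{prop}
\begin{proof}
(1)$\Rightarrow$(2). By \eqref{eq-flow}, the kernel is $A=K\cap K_0$. Let $x_1>x$ be infinitely close to $x$ over $Kx_0$. Then $\varphi(x_1;p)=\varphi(x_1;p_0)$, and by (int) this equals $\psi(x_1)$ for an $A$-definable $\psi$. So $\psi=\varphi(-;p)$ just to the right of $x$. Taking the limit at $x$ gives $a\sub\dcl(Ax)$. As $x\notin A$, we get $\rk A=n$.

(2)$\Rightarrow$(3). Let $\Phi(p)$ be a basis of the kernel. Then $a=\Psi(x,\Phi(p))$, with $\Phi$ and $\Psi$ $\es$-definable. On a $\es$-definable open set containing $p$, this identity holds, $\Phi$ is $C^1$ and $\xi\Phi=0$. Every solution in that set is a restriction of some $\Psi(-,e)$. By compactness, finitely many such open sets have dense union in $U$, and we may shrink them to be disjoint with dense union. Let $Z$ be the complement.

(3)$\Rightarrow$(1). Let $B,C$ be closed of finite rank, $x\notin\dcl(BC)$, and let $\partial$ be differentiation in $x$ over $BC$. The closed set $K^*=\dcl(Bx)\cap\dcl(Cx)$ is stable under $\partial$, with constants $B\cap C$. Let $\alpha=f(x,b)\in K^*$, where $b\sub B$. Take the least $n$ such that $\partial^n\alpha\in\dcl(x,a)$, where $a=(\alpha,\dots,\partial^{n-1}\alpha)$. We may assume $n>0$. Then $p=(x,a)$ is independent, and $\partial a=F(p)$ for a $\es$-definable $F$.

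Near $x$, the first $n$ derivatives of $f(-,b)$, starting with order $0$, form a solution of $y'=F(x,y)$ through $p$. This solution belongs to a $\es$-definable family. So the equation is locally solvable on a $\es$-definable open set $U$ containing $p$. Let $\Phi$ be a definable map that codes the maximal solution through each point of $U\sm Z$. Then $\partial\Phi(p)=0$, so $\Phi(p)\sub B\cap C$. Moreover $\alpha\in\dcl(x,\Phi(p))$.
\end{proof}

\begin{lemma}\label{top}
Let $K$ be closed of finite rank, $\xi$ a $T$-derivation of $K$, $h\in K$ and $z>K$. Extend $\xi$ to $\dcl(Kz)$ by $\xi z=h$. If $\xi$ kills an element outside $K$, then $\xi w=h$ for some $w\in K$. Likewise, with $\xi z=hz$, we obtain a positive $w\in K$ with $\xi w=hw$.
\end{lemma}
\begin{proof}
Let $p$ be a basis of $K$, and let $\Phi(p,z)\notin K$ be killed by $\xi$. View $\xi$ as a real vector field. There are a definable open set $O$ containing $p$ and a continuous definable $k$ such that $\xi$ and $\Phi$ are $C^1$ on $\{(q,z):q\in O,\ z>k(q)\}$, $\Phi$ is strictly monotone in $z$ there, and $\xi\Phi=0$ there.

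For $q,q'\in O$, write $q\sim q'$ if there is $c$ with $\Phi(q,z)=\Phi(q',z+c)$ for all large $z$. This is a definable equivalence relation. The number $c=c(q,q')$ is unique, so $c(q,q'')=c(q,q')+c(q',q'')$. Choose representatives $r(q)$ definably and put $w(q)=c(r(q),q)$. Suppose that an integral curve in $O$ joins $q$ to $q'$. Its sufficiently high lifts stay above $k$, so $q\sim q'$, and $w(q')-w(q)=c(q,q')$ is the integral of $h$ along the curve. Thus $\xi w=h$ wherever $w$ is $C^1$, in particular at $p$. For the second statement, use $cz$ with $c>0$ in place of $z+c$.
\end{proof}

\begin{cor}\label{integrals}
Assume that $\CR$ has $\INT$.
\begin{enumerate}
\item If $\CR$ defines the restriction of $\exp$ or of $x^r$ to $[1,2]$, then it defines the whole function.
\item Let $h(t,s)$ be definable, bounded and $C^1$ on $V\times(0,b)$, where $V\sub\R^m$ is open. If the system $dz/ds=h(t,s)$, $dt/ds=0$ is locally solvable, then $\int_0^bh(t,s)\,ds$ is definable on a dense open subset of $V$.
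\end{enumerate}
\end{cor}
\begin{proof}
(1) The equation $z'=z$, respectively $z'=rz/x$, is locally solvable for $x,z>0$. Apply Proposition \ref{ode}(2) and Lemma \ref{top} with $x>\R$ and $z>K=\dcl(x)$. We get a positive definable solution on a ray. The functional equation does the rest.

(2) In the same way, for each independent $(t,s)$ in the domain there is $w\in\dcl(t,s)$ with $\partial_sw=h$. By compactness, there is a definable $w$ with $\partial_sw=h$ on a dense open definable set. For $t$ in a dense open definable subset of $V$, only finitely many $s$ are excluded. The integral is the sum of the increments of $w(t,-)$ over the remaining intervals.
\end{proof}

\section{Proof of Theorem C}\label{sec-C}

\subsection{The Pfaffian closure}
Let $\CR$ be the Pfaffian closure of the real field. It is o-minimal, defines $\exp$, and defines all Rolle leaves of definable $1$-forms \cite{sp}. The graph of a primitive of a closed definable $C^1$ form $\beta$ on an open cell is a Rolle leaf of $dz-\beta$. Consequently, for $K$ closed of finite rank,
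\begin{equation}\label{eq-exact}
\text{each $T$-form $\beta$ over $K$ with $d\beta=0$ is $dw$ for some $w\in K$.}
\end{equation}
We also need the theorem of the complement of Lion and Speissegger.

\begin{fact}[\cite{ls}]\label{LS}
Every set definable in $\CR$ is a finite union of projections of sets $X\cap V^1\cap\dots\cap V^s$, where $X$ is semialgebraic and each $V^\mu$ is a nested Rolle leaf over the real field.
\end{fact}

We use only the following property of such a leaf $V$. There are a semialgebraic $C^2$ manifold $V_0$, semialgebraic $C^1$ distributions $TV_0=\mathcal D_0\supseteq\dots\supseteq\mathcal D_k$ on it, with $\mathcal D_j$ of codimension $j$, and definable submanifolds $V_0\supseteq\dots\supseteq V_k=V$ with $TV_j=\mathcal D_j|_{V_j}$.

Let $L$ be closed with finite basis $p$, and let $\Omega=\Omega_{L/\R}$ be its space of K\"ahler differentials. Let $\pi$ be the natural map from $\Omega$ onto the $T$-forms over $L$, and put $N=\ker\pi$. The space $N$ is spanned by the differentials
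$$\nu(f)=df-\sum_l\partial_lf\,dp_l,\qquad f\in L.$$
We have $\Lie_{\partial_l}\nu(f)=\nu(\partial_lf)$. For $\omega\in N$, the expression $\Lie_X\omega$ is $L$-linear in the $T$-derivation $X$. So stability and horizontality in $N$ can be tested on the $\partial_l$.

\begin{lemma}\label{trivial}
The space $N$ has a basis that is horizontal for all $T$-derivations. For each $f\in L$, the partial derivatives of $f$ of all orders generate a field of finite transcendence degree over $\R$.
\end{lemma}
\begin{proof}
View $f$ as the value at $p$ of a definable $C^1$ function on an open cell. By Fact \ref{LS} and definable choice, there are a set $Y=X\cap V^1\cap\dots\cap V^s$ that projects into the graph of this function, and a point $y\in Y(L)$ above $(p,f)$. Let $F$ be the relative algebraic closure of $\R(y)$ in $L$. Recall that the linear forms on $\Omega$ are the derivations of $L$ over $\R$, and that these obey the chain rule for real semialgebraic $C^1$ maps.

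Fix one leaf $V=V^\mu$. On a relatively open real semialgebraic subset of $V_0$ containing $y$, choose semialgebraic $C^1$ forms $\omega_1,\dots,\omega_k$ such that the first $j$ of them define $\mathcal D_j$. Evaluated at $y$, they are elements of $\Omega$ defined over $F$. They lie in $N$, since $\partial_ly$ is tangent to $V$. If a derivation $\delta$ annihilates $\omega_1,\dots,\omega_j$, then $\delta y\in\mathcal D_j(y)$, and so
$$(\Lie_{\partial_l}\omega_j)(\delta)=d\omega_j(\partial_ly,\delta y)=0,$$
because $\omega_j$ vanishes on $V_j$. Hence the span of $\omega_1,\dots,\omega_j$ is stable.

By induction on $j$, this span has a horizontal basis. Indeed, let $e_1,\dots,e_m$ be such a basis for $j-1$, and suppose that $e=\omega_j$ is not in their span. Write $\Lie_{\partial_l}e=\beta_le+\sum_a\gamma_{la}e_a$. Since the $\partial_l$ commute, $\sum\beta_l\,dp_l$ is a closed form. By \eqref{eq-exact}, multiplying $e$ by an exponential makes all $\beta_l$ zero. Then each $\sum_l\gamma_{la}\,dp_l$ is a closed form, say $dw_a$, and $e-\sum w_ae_a$ is horizontal.

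Let $N'\sub N$ be the span of the forms $\omega_j$ of all $s$ leaves. We claim that $\nu(f)\in N'$. Take a real semialgebraic $C^2$ cell $S$ of least dimension containing $y$. After shrinking it, $S$ lies in $X$ and in each $V_0^\mu$, and the intersection $\mathcal D$ of $TS$ with the last distributions of all the leaves has constant rank. At a real point of $S\cap Y$, each vector of $\mathcal D$ is the velocity of a curve in $S$ tangent to $\mathcal D$. By uniqueness for ordinary differential equations, this curve stays in each $V^\mu$ for a short time. So the vector projects to a tangent vector of the graph of $f$. This conclusion is first-order, and therefore holds at $y$. If $\delta$ annihilates $N'$, then $\delta y\in\mathcal D(y)$, and so $\delta$ annihilates $\nu(f)$. This proves the claim. As $f$ was arbitrary, $N$ is spanned by horizontal elements.

Finally, suppose $g\in F$ and $\nu(g)\in N'$. Since $N'$ is defined over $F$ and the $dp_l$ are linearly independent modulo $N'$, we have $\partial_lg\in F$. Also $\nu(\partial_lg)=\Lie_{\partial_l}\nu(g)\in N'$. Starting with $g=f$, we see that all derivatives of $f$ lie in $F$.
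\end{proof}

By \eqref{eq-flow} and Proposition \ref{ode}, the next proposition implies Theorem C(a).

\begin{prop}\label{descent}
Let $K$ be closed of finite rank, and $\xi$ a $T$-derivation of $K$ with $\xi x=1$ for some $x\in K$. Let $x_0\notin K$, and extend $\xi$ to $L=\dcl(Kx_0)$ by $\xi x_0=0$. If the kernel $K_0$ of $\xi$ on $L$ has rank $\rk L-1$, then $A=K\cap K_0$ has rank $\rk K-1$.
\end{prop}
\begin{proof}
Let $p$ be a basis of $K$ and $t$ a basis of $A$, and put $r=\rk K-\rk A-1$. In this proof $KK_0$ denotes the compositum. Consider fields $E$ with $KK_0\sub E\sub L$ that are stable under the partial derivatives with respect to $(p,x_0)$. One example is generated over $KK_0$ by all derivatives of a basis of $K_0$. By Lemma \ref{trivial}, it has finite transcendence degree over $KK_0$. Choose $E$ for which this degree is least. We argue by induction on this degree.

\medskip
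\noindent\textbf{Claim 1.} \emph{There are $T$-forms $\theta_1,\dots,\theta_r$ over $K$ that, together with $dt$, form a basis of the $T$-forms over $K$ vanishing on $\xi$, and such that $\Lie_X\theta_j$ is in the span of $dt$ for each $T$-derivation $X$ of $K$ commuting with $\xi$.}

\begin{proof}[Proof of Claim 1]
For closed $C\sub L$, let $\Omega_C$ be the $L$-span of $dC$ in $\Omega$, and $N_C=N\cap\Omega_C$. Computing with a basis of $L$ that extends one of $C$, we see that $N_C$ is spanned by the $\nu(f)$ with $f\in C$. So it is stable under all $T$-derivations. By Lemma \ref{trivial}, $H=N/(N_K+N_{K_0})$ has a horizontal basis.

By Fact \ref{diffalg}(1), $\Omega_K\cap\Omega_{K_0}=\Omega_A$. Hence there is an isomorphism
$$\frac{N\cap(\Omega_K+\Omega_{K_0})}{N_K+N_{K_0}}\longrightarrow S:=\frac{\pi\Omega_K\cap\pi\Omega_{K_0}}{\pi\Omega_A},\qquad \omega-\omega_0\longmapsto\pi\omega,$$
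where $\omega\in\Omega_K$ and $\omega_0\in\Omega_{K_0}$. It commutes with $\Lie_X$ for every $T$-derivation $X$ of $L$ that preserves both $K$ and $K_0$. Its domain is a subspace of $H$ stable under these $X$. By Fact \ref{diffalg}(3), $S$ has a basis that is horizontal for all of them.

Among them are $\xi_0=\partial/\partial x_0$ and every $X$ as in the claim, extended by $Xx_0=0$. Indeed, these preserve $K$, and they commute with $\xi$ on $L$, so they preserve $K_0$. Now $\pi\Omega_K$ and $\pi\Omega_{K_0}$ are the annihilators of $\xi_0$ and of $\xi$. So $S$ has a basis of $r$ classes of $T$-forms over $K$ vanishing on $\xi$, and $\Lie_{\xi_0}$ acts on the coordinates in this basis by $\xi_0$. Since $\ker\xi_0=K$, the horizontal basis is also represented by $T$-forms over $K$.
\end{proof}

In particular, $\Lie_\xi\theta_j=\sum_lh_{jl}\,dt_l$ with $h_{jl}\in K$.

\medskip
\noindent\textbf{Claim 2.} \emph{Each $h_{jl}$ equals $\xi w_{jl}$ for some $w_{jl}\in K$.}

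\begin{proof}[Proof of Claim 2]
Extend $t$ to a basis $(t,c)$ of $K_0$. As $\theta_j(\xi)=0$, we can write $\theta_j=\sum u_l\,dt_l+\sum v_m\,dc_m$. All these forms have coordinates in $E$, so $u_l\in E$. Applying $\Lie_\xi$ gives $\xi u_l=h_{jl}$.

Put $u=u_l$ and $h=h_{jl}$, and suppose that $h$ has no primitive in $K$. By Fact \ref{diffalg}(1) and (2), $u$ is transcendental over $KK_0$. Take $z>L$, and extend $\xi$ by $\xi z=h$. Let $K'=\dcl(Kz)$. The kernel of $\xi$ on $\dcl(K'x_0)$ is $K_0'=\dcl(K_0,z-u)$, so $K'$ satisfies the hypothesis of the proposition. By the chain rule, the compositum $EK'K_0'$ is stable under the partial derivatives with respect to $(p,z,x_0)$. Since $u\in K'K_0'$, its transcendence degree over $K'K_0'$ is smaller than that of $E$ over $KK_0$. By induction, the kernel of $\xi$ on $K'$ has rank $\rk K$, and so it is not contained in $K$. Lemma \ref{top} now gives a primitive of $h$ in $K$, a contradiction.
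\end{proof}

Replace $\theta_j$ by $\theta_j-\sum_lw_{jl}\,dt_l$. Claim 1 still holds, and now $\Lie_\xi$ kills the whole basis $dx,\theta_1,\dots,\theta_r,dt$ of the $T$-forms over $K$. So every member $X$ of the dual basis commutes with $\xi$.

Suppose $r>0$, and let $\theta=\theta_1$. For each such $X$, the form $d\theta(X,-)=\Lie_X\theta$ is in the span of $dt$. Therefore $d\theta=\sum_{l<m}\rho_{lm}\,dt_l\wedge dt_m$. As $\Lie_\xi d\theta=0$, all $\rho_{lm}$ lie in $A$. Thus $d\theta=t^*\rho$ on a $\es$-definable open set $O$ containing $p$, where $t$ is viewed as a map on $O$ and $\rho$ is a definable $2$-form. Let $\sigma$ be a definable section of $t:O\to t(O)$. Near the independent tuple $t(p)$, it is $C^2$ and $d(\sigma^*\theta)=\rho$. Hence $\theta-t^*\sigma^*\theta$ is a closed form. By \eqref{eq-exact}, it equals $dw$ with $w\in K$. It vanishes on $\xi$, so $w\in A$. Then $\theta$ is in the span of $dt$, a contradiction. So $r=0$.
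\end{proof}

\subsection{Reducts of $\R_{\exp,\sin}$}
The condition in Theorem C(b) is necessary by Corollary \ref{integrals}(1). Assume that $\CR$ satisfies it. Let $\mathcal E$ be the real field with $\exp$ and $\arctan$, which is interdefinable with $\R_{\exp,\sin}$. Take $\UU$ to be the reduct of a monster model of the elementary diagram of $\mathcal E$. We need two facts. The first combines model completeness \cite[Corollary 6.12]{dm} with \cite[Theorem 4.2]{jw}.

\begin{fact}\label{JW}
Let $k\supseteq\R$ be a subfield of $\UU$. Each element of $\dcl_{\mathcal E}(k)$ is a coordinate of a nonsingular solution $y\in\dcl_{\mathcal E}(k)^m$ of $m$ equations that are polynomial over $k$ in the $y_j$, $\exp y_j$, $\arctan y_j$ and $(1+y_j^2)^{-1}$.
\end{fact}

\begin{fact}[{\cite[Proposition 4]{ros}}]\label{Ros}
Let $F\sub L$ be fields of characteristic $0$. If $du+\sum c_j\,dw_j/w_j=0$ in $\Omega_{L/F}$, where the $c_j\in F$ are linearly independent over $\Q$, then $u$ and all $w_j$ are algebraic over $F$.
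\end{fact}

Let $B,C$ be closed of finite rank, $A=B\cap C$ and $x\notin\dcl(BC)$. Replacing $x$ by another realization of its $T$-type over $BC$, we may assume that $x\notin k:=\dcl_{\mathcal E}(BC)$. Let $\partial$ be differentiation in $x$ on $L=\dcl_{\mathcal E}(kx)$, with constants $k$. Then $K=\dcl(Bx)\cap\dcl(Cx)$ is a differential subfield with constants $A$. So it is linearly disjoint from $k$ over $A$. Suppose, for a contradiction, that there is $\alpha\in K\sm\dcl(Ax)$. Let $\delta$ be a $T$-derivation of $K$ that kills $Ax$ and has $\delta\alpha=1$.

Consider the groups $G_a=\la\UU,+\ra$, $G_m=\la\UU^{>0},\cdot\ra$ and the unit circle $S^1\sub\UU(i)$, with their invariant forms $\eta=dz$, $dz/z$ and $dz/(iz)$. For a derivation $X$ and a point $g$ of one of them, let $\ell_X(g)$ be $Xg$, $Xg/g$ or $Xg/(ig)$, respectively.

\begin{lemma}\label{relations}
Let $g_j$ be $K$-points of groups $G_j\in\{G_a,G_m,S^1\}$, and let $c_j\in A$. If $\sum c_j\ell_\partial(g_j)=0$, then $\sum c_j\ell_\delta(g_j)=0$.
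\end{lemma}
\begin{proof}
Call a nonzero $c\in\UU$ a \emph{slope} from $G$ to $H$ if there is a $C^1$ map $\psi$ from a neighborhood of the identity of $G$ to $H$, definable over $\UU$, with $\psi^*\eta=c\eta$. Slopes can be composed and inverted. We make two observations.

(i) Let $c$ be a real slope from $G$ to $H$, where $G=S^1$ or $H\ne S^1$. Then near each point of $G$ there is a $\es$-definable $\psi$ with $\psi^*\eta=c\eta$. Indeed, $\CR$ defines such a map near the identity. If $G=S^1$, finitely many real translates suffice. Otherwise the map is, up to translation, a restriction of $cz$, $e^{cz}$, $c\log z$ or $z^c$, and our assumption on $\CR$ applies.

(ii) If there is a slope from $G$ to $H$ outside $\R$, then $1$ is a slope from $G$ to $G_a$. Indeed, $\CR$ then defines the local homomorphisms $\psi_c$ of slope $c$ uniformly for $c$ in a real interval, on a common neighborhood of the identity. The map $\ell_{\partial/\partial c}(\psi_c)$ is the logarithm of $G$.

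We may assume that the given relation is minimal. Write it as $\ell_\partial(g_0)=\sum_{j=1}^nc_j\ell_\partial(g_j)$, where all $c_j\neq0$ and the $\ell_\partial(g_j)$ with $j\ge1$ are linearly independent over $A$, hence over $B$. If $n=0$, then $g_0$ is an $A$-point and we are done. Otherwise write $g_j=\gamma_j(x)$, with $B$-definable $C^1$ maps $\gamma_j$ on an interval where the relation holds identically. Let $\Gamma_j(z_1,\dots,z_n)$ be the product of the $\gamma_j(z_l)$ in $G_j$. By linear independence, $\Gamma=(\Gamma_1,\dots,\Gamma_n)$ has nonzero Jacobian at some point. Locally, $\Gamma_0\circ\Gamma^{-1}$ pulls $\eta$ back to $\sum c_j\eta_j$. Fixing all variables but one and translating, we see that $c_j$ is a slope from $G_j$ to $G_0$.

Suppose that $1$ is a slope from $G_0$ to $G_a$. Then the same holds for each $G_j$. Let $\psi_j$ be the corresponding maps near $g_j$ given by (i). The element $\psi_0(g_0)-\sum c_j\psi_j(g_j)$ of $K$ is killed by $\partial$. So it lies in $A$ and is killed by $\delta$, as required.

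Otherwise no $G_j$ is $G_a$, and all $c_j$ are real by (ii). Renumber so that $G_0=G_m$ if this group occurs. By (i), there are $\es$-definable maps $\psi_j$ to $G_0$ of slope $c_j$ near $g_j$. Argue in the same way with $g_0^{-1}\prod\psi_j(g_j)$.
\end{proof}

\begin{proof}[Proof of Theorem C(b)]
Call a differential $du+\sum c_j\,dw_j/w_j$ \emph{special} if the $c_j$ are constants and it vanishes on $\partial$. Let $W$ be the annihilator of $\partial$ in $\Omega_{L(i)/k(i)}$. For $y\in L$, the differentials $de^y/e^y-dy$ and $d\arctan y-dy/(1+y^2)$ are special. By Fact \ref{JW}, together with $dx$ they span $\Omega_{L(i)/k(i)}$. So they span $W$. The special differentials form a $k(i)$-vector space killed by $\Lie_\partial$.

Let $F$ be the algebraic closure of the compositum $Kk$ in $L(i)$. By Fact \ref{diffalg}(3), the stable subspace $W\cap L(i)\,dF$ is spanned by special differentials. Write each of these with $\Q$-linearly independent $c_j$. By Fact \ref{Ros}, its $u$ and $w_j$ then lie in $F$. Hence $d\alpha-\partial\alpha\,dx$ is in the span of finitely many special differentials with all $u,w_j$ in $F$.

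We now replace $k$ by $A$. Choose a finite tuple $e\sub K$, algebraically independent over $A$ and containing $x$ and $\alpha$, and a finite tuple $t\sub k$ such that all $c_j$ lie in $\Q(i)[t]$ and each $u,w_j$ is a simple root of a polynomial over $\Q(i)[e,t]$. Implicit differentiation expresses the coordinates of our differentials with respect to $de$ as rational functions of $e$, $t$ and these roots. Consider the assertion that there are simple roots, with the $w_j$ nonzero, for which the resulting coordinate vectors annihilate $\partial e$ and have the vector of $d\alpha-\partial\alpha\,dx$ in their span. By quantifier elimination for algebraically closed fields, this is a quantifier-free condition on $t$ over $K(i)$. By linear disjointness, it is equivalent on tuples from $k$ to a quantifier-free condition over $A$. As $A$ and $k$ are real closed, it has a solution in $A$. The corresponding roots lie in the algebraically closed field $K(i)$.

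So, in $\Omega_{K(i)/A(i)}$, the differential $d\alpha-\partial\alpha\,dx$ is in the span of special differentials with $u,w_j\in K(i)$ and $c_j\in A(i)$. Write $w_j=|w_j|\cdot(w_j/|w_j|)$ and take real and imaginary parts. By Lemma \ref{relations}, each of them vanishes on $\delta$. Hence $\delta\alpha=0$, a contradiction.
\end{proof}

\section{Optimality: proof of Theorem D}\label{sec-D}

Let $\CR$ be an o-minimal expansion of $\Ran$, and suppose that it has (int). Enumerate $\Q\cap(0,1)$ without repetition as $r_1,r_2,\dots$. By the Mittag-Leffler theorem, there is a meromorphic function $g$ on $\CC$ whose poles are simple and are exactly the points $z_k=r_k-ik$. Consider the equation
\begin{equation}\label{eq-stokes}
\Lambda y:=\eps y'-iy-g(x)=0,\qquad (x,\eps,y)\in U=(0,1)^2\times\CC,
\end{equation}
as a real system with $\eps'=0$. Its solutions satisfy
$$y(\tilde x)=e^{iu}\Big(y(x)+u\int_0^1e^{-iu\tau}g\big(x+\tau(\tilde x-x)\big)\,d\tau\Big),\qquad u=\frac{\tilde x-x}{\eps}.$$
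The integral is analytic in $(x,\tilde x,u)$ near $[0,1]^2\times[-1,1]$. So \eqref{eq-stokes} is locally solvable. We will find definable solutions on an interval independent of $\eps$, and then show that no pole of $g$ can lie below this interval.

A \emph{rectangle} is a set $J\times(0,\eps_0)\sub(0,1)^2$, where $J$ is a nonempty open interval and $\eps_0>0$. By cell decomposition, if a rectangle is partitioned into finitely many definable sets, then one of them contains a rectangle. Primes denote derivatives in $x$.

\begin{lemma}\label{bounded}
If a definable function $f$ is bounded on a rectangle, then $f'$ exists and is bounded on a smaller rectangle.
\end{lemma}
\begin{proof}
We may assume that $f$ is real-valued and $C^1$. The number of intervals of monotonicity of $f(-,\eps)$ is bounded, and hence so is $\int_J|f'(x,\eps)|\,dx$. By Fatou's lemma, the definable function $\lim_{\eps\to0}|f'(x,\eps)|$ is finite almost everywhere. So it is less than some constant $C$ on an interval. Then $|f'|<C$ on a rectangle.
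\end{proof}

\begin{lemma}\label{slow}
There is a definable function $y(x,\eps)$ on a rectangle with $\Lambda y=0$.
\end{lemma}
\begin{proof}
Let $Z\sub U$ be given by Proposition \ref{ode}(3), so that $\dim Z\le3$. Call a point of $Z$ regular if, near it, $Z$ is a $C^2$ hypersurface to which the vector field of \eqref{eq-stokes} is either everywhere transverse or everywhere tangent. The other points of $Z$ form a definable set $S$ of dimension at most $2$. Choose a rectangle $\Pi$ over which the fibers of $Z$ are nowhere dense in $\CC$, and $S$ is covered by the graphs of definable $C^3$ functions $y_1,\dots,y_m$, with $m\geq1$. We shrink $\Pi$ repeatedly.

We may assume that $e=\Lambda y_1$ satisfies $|e|\le|\Lambda y_j|$ on $\Pi$ for all $j$. If $e$ vanishes on a rectangle, we are done. So assume that $e$ has no zeros, and put $\kappa=\eps e'/e$. By Lemma \ref{bounded} applied to $e/|e|$, we may assume that $|\im\kappa|\le1/2$. Then
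$$1/2\le|i-\kappa|\le2+|\re\kappa|.$$
So $q=1/(i-\kappa)$ is bounded, and we may assume that $|q'|\le C$ for a constant $C>0$. We may also assume that $\re\kappa\ge0$ on $\Pi$ or $\re\kappa\le0$ on $\Pi$. In the coordinate $v$ given by $y=y_1+eq(1+v)$, direct computation yields
\begin{equation}\label{eq-v}
\Lambda y=e\big(\eps qv'+\eps q'(1+v)-v\big).
\end{equation}
Let $\mathcal T\sub\Pi\times\CC$ be the tube $|v|<1/2$.

\medskip
\noindent\emph{After shrinking $\Pi$, the tube misses $S$.} Otherwise some $y_j$ has coordinate $v_j$ with $|v_j|<1/2$ on a rectangle. By Lemma \ref{bounded} and \eqref{eq-v}, on a smaller rectangle we have $|\Lambda y_j|\le(1/2+O(\eps))|e|$. This contradicts the choice of $e$.

\medskip
\noindent\emph{Some solutions stay in the tube.} Fix a nondegenerate compact interval $J_0$ in the base of $\Pi$, of length at most $1/(16C)$. Let $\eps\le1/(16C)$ be small enough that $J_0\times\{\eps\}\sub\Pi$. By \eqref{eq-v}, solutions satisfy
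$$v'=(i-\kappa)\big(v/\eps-q'(1+v)\big).$$
If $\re\kappa\ge0$, then wherever $1/8\le|v|\le1$ we have
$$|v|'\le-\re\kappa\cdot|v|/\eps+2C(2+\re\kappa)\le4C.$$
So a solution with $|v|<1/8$ at the left endpoint of $J_0$ has $|v|\le3/8$ on all of $J_0$. If $\re\kappa\le0$, the same holds starting from the right endpoint. Choose such a solution whose initial point is not in $Z$.

\medskip
\noindent\emph{This solution meets $Z$ boundedly often.} The set $Z\cap\mathcal T$ is a relatively closed hypersurface in $\mathcal T$. It has finitely many connected components, say $n$, each everywhere tangent or everywhere transverse to the vector field. If our solution met a tangent component, it would stay in it throughout $J_0$, contrary to the choice of the initial point. Since $\mathcal T$ is simply connected, a transverse component separates $\mathcal T$ into two sides, and the vector field always points into the same side. So the solution meets it at most once.

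Thus, for every small $\eps$, there is a solution in $U\sm Z$ on an interval of length $|J_0|/(n+1)$. The solutions in $U\sm Z$ form a definable family, so we can choose the solution and the interval definably in $\eps$. The endpoints converge as $\eps\to0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $y$ be as in Lemma \ref{slow}, on $J\times(0,\eps_0)$. Choose $k$ with $r_k\in J$, and put $b=k+1/2$. Choose $\rho>0$ so that $[r_k-\rho,r_k+\rho]\sub J$ and $z_k$ is the only pole of $g$ in
$$Q=\{z:|\re z-r_k|\le\rho,\ -b\le\im z\le0\}.$$
Let $J^-$ and $J^+$ be open intervals with closures in $(r_k-\rho,r_k)$ and $(r_k,r_k+\rho)$. For $x\in J^\pm$, continue $y(-,\eps)$ analytically along the vertical segment from $x$ to $x-ib$. The value at the endpoint is
$$Y^\pm(x,\eps)=e^{b/\eps}\Big(y(x,\eps)-\frac i\eps\int_0^be^{-s/\eps}g(x-is)\,ds\Big).$$
By Corollary \ref{integrals}(1), $\exp$ is definable. For $s,\tilde s\in[0,b]$ with $|\tilde s-s|<\eps$, the integral from $s$ to $\tilde s$ of the integrand above is
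$$(\tilde s-s)\,e^{-s/\eps}\int_0^1e^{-u\tau}g\big(x-i(s+\tau(\tilde s-s))\big)\,d\tau,\qquad u=\frac{\tilde s-s}{\eps}.$$
The last integral is a restricted analytic function of $(x,s,\tilde s,u)$. So Corollary \ref{integrals}(2) applies to the real and imaginary parts of the integrand. After shrinking $J^\pm$ and $\eps_0$, the functions $Y^\pm$ are definable.

They satisfy $\eps Y'=iY+g(x-ib)$. Let $c$ be the maximum of $|g|$ on the lower edge of $Q$. If $|Y^\pm(-,\eps)|>2c$ on all of $J^\pm$, then the argument of $Y^\pm(-,\eps)$ has derivative at least $1/(2\eps)$ there. This cannot happen for arbitrarily small $\eps$, since $\re Y^\pm(-,\eps)$ has a bounded number of isolated zeros. So, for all small $\eps$, there are $x^\pm\in J^\pm$ with $|Y^\pm(x^\pm,\eps)|\le2c$.

Continue $Y^-$ along the lower edge of $Q$ to the point $z=x^+-ib$. On this edge $|(e^{-ix/\eps}Y)'|\le c/\eps$, so the value reached has modulus at most $2c+c/\eps$. We now have two continuations of $y(-,\eps)$ to $z$, passing on opposite sides of $z_k$, whose values differ by at most $4c+c/\eps$. On the other hand, $(e^{-iz/\eps}y)'=e^{-iz/\eps}g/\eps$. By the residue theorem, the difference has modulus
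$$\Big|\frac{2\pi}{\eps}\operatorname{Res}(g,z_k)\,e^{i(z-z_k)/\eps}\Big|=\frac{2\pi}{\eps}\,|\operatorname{Res}(g,z_k)|\,e^{1/(2\eps)}.$$
For small $\eps$ this is a contradiction. Hence $\CR$ does not have (int). The statement on dense pairs follows from Theorem B(3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{adler} H. Adler, \emph{Explanation of independence}, dissertation, Freiburg, 2005, arXiv:math/0511616.

\bibitem{ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971), 252--268.

\bibitem{bm} E. Baro and A. Martin-Pizarro, \emph{Open core and small groups in dense pairs of topological structures}, arXiv:1801.08744.

\bibitem{casale} G. Casale, \emph{Feuilletages singuliers de codimension un, groupo\"{\i}de de Galois et int\'egrales premi\`eres}, Ann. Inst. Fourier 56 (2006), 735--779.

\bibitem{vdd} L. van den Dries, \emph{Dense pairs of o-minimal structures}, Fund. Math. 157 (1998), 61--78.

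\bibitem{book} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{dm} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994), 19--56.

\bibitem{el} P. E. Eleftheriou, \emph{Small sets in dense pairs}, Israel J. Math. 233 (2019), arXiv:1704.05802.

\bibitem{el2} P. E. Eleftheriou, \emph{Small sets in Mann pairs}, arXiv:1812.07970.

\bibitem{egh} P. E. Eleftheriou, A. G\"unayd{\i}n and P. Hieronymi, \emph{Structure theorems in tame expansions of o-minimal structures by a dense set}, Israel J. Math. 239 (2020), arXiv:1510.03210.

\bibitem{fk} A. Fornasiero and E. Kaplan, \emph{Generic derivations on o-minimal structures}, arXiv:1905.07298.

\bibitem{hhm} D. Haskell, E. Hrushovski and D. Macpherson, \emph{Unexpected imaginaries in valued fields with analytic structure}, arXiv:1112.4990.

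\bibitem{jw} G. O. Jones and A. J. Wilkie, \emph{Locally polynomially bounded structures}, Bull. London Math. Soc. 40 (2008), 239--248.

\bibitem{kh} A. G. Khovanskii, \emph{Fewnomials}, Transl. Math. Monographs 88, Amer. Math. Soc., 1991.

\bibitem{ls} J.-M. Lion and P. Speissegger, \emph{The theorem of the complement for nested sub-Pfaffian sets}, Duke Math. J. 155 (2010), 35--90.

\bibitem{lp} J. Loveys and Y. Peterzil, \emph{Linear o-minimal structures}, Israel J. Math. 81 (1993), 1--30.

\bibitem{pst} Y. Peterzil and S. Starchenko, \emph{A trichotomy theorem for o-minimal structures}, Proc. London Math. Soc. 77 (1998), 481--523.

\bibitem{pillay} A. Pillay, \emph{Canonical bases in o-minimal and related structures}, preprint, 2006.

\bibitem{prs} M. J. Prelle and M. F. Singer, \emph{Elementary first integrals of differential equations}, Trans. Amer. Math. Soc. 279 (1983), 215--229.

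\bibitem{ros} M. Rosenlicht, \emph{On Liouville's theory of elementary functions}, Pacific J. Math. 65 (1976), 485--492.

\bibitem{sp} P. Speissegger, \emph{The Pfaffian closure of an o-minimal structure}, J. Reine Angew. Math. 508 (1999), 189--211.

\end{thebibliography}

\end{document}
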